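\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[On universal Banach spaces and counting]
{On the nonexistence of universal Banach spaces of density continuum: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Brech and Koszmider that, consistently,
no Banach space of density $\cc$ contains an isomorphic copy of every Banach space
of density $\cc$. The proof is a counting argument which uses the Hahn-Banach theorem
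and a linear order with a small dense subset. Forcing serves only
to give prescribed values to $\cc$ and $2^{\omega_1}$, and no argument by genericity is needed.

The same proof shows that the conclusion is compatible with any admissible value
$\cc\geq\omega_2$, and that in ZFC there is no universal Banach space of density $\mu$
if $\cf(\cc)\leq\mu<\cc$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an infinite cardinal. A Banach space $U$ of density $\mu$ is called
\emph{universal} if each Banach space of density at most $\mu$ is isomorphic to a subspace of $U$.
For $\mu=\omega$ the Banach-Mazur theorem provides such a space, namely $C([0,1])$.
For $\mu=\cc$, the cardinality of the continuum, the answer depends on the axioms of set theory.
Under CH the space $\ell_\infty/c_0$ is universal by a theorem of Parovi\v cenko
\cite{parovicenko}, even with isometric embeddings. Shelah and Usvyatsov \cite{shelah}
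showed that a space which is universal with isometric embeddings need not exist.
The isomorphic problem was settled by Brech and Koszmider, and the purpose of this
paper is to give a simpler proof of their result:

\begin{theorem}[\cite{bk}, Theorem 1.3]\label{main}
If ZFC is consistent, then so is ZFC together with the statement:
no Banach space of density $\cc$ is universal.
\end{theorem}

The proof in \cite{bk} uses the product of Baumgartner's forcing for a strong almost
disjoint family with the forcing adding $\omega_3$ Cohen subsets of $\omega_1$.
It replaces the given space by a $C(K)$ space, places a Boolean algebra and a family of measures
in an intermediate model, and shows that an embedding would put a generic set in that model.
A second proof is given in \cite{bkug}, where it is shown that even the spaces with a uniformly
G\^ateaux differentiable norm need not all embed into one space of density $\cc$.
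There one adds generic Boolean algebras and defeats a name for an embedding by
amalgamating conditions in two ways. Related results for density $\omega_1$ in Cohen
extensions can be found in \cite{dzamonja} and \cite{bmr}.

In our proof, presented in Section 2, counting takes the place of genericity.
We use a linear order $L$ of cardinality $2^{\omega_1}$ with a dense subset $D$ of
cardinality $\omega_1$, and attach a Banach space $X_S$ to each $S\subseteq L$.
All these spaces contain a common subspace of density $\omega_1$. The restriction of an embedding
$X_S\rightarrow U$ to this subspace determines $\cc$ points of $L$ which include all but at most
$\omega_1$ points of $S$. There are at most $2^{\omega_1}$ possible restrictions, and when
$2^{\omega_1}$ is a singular cardinal of cofinality $\omega_2=\cc$, one set $S$
escapes all of them.

The ingredients have predecessors. The idea of recovering a subset of $\omega_1$ from its image
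in $U$ by means of $\omega_1$ Hahn-Banach extensions, after discarding $\omega_1$ exceptional
sets, comes from Section 2 of \cite{bk}. Our Lemma \ref{functional}, which plays the role of
Lemma 2.6 of \cite{bk}, is a form of the classical observation that the
continuous functions on the split interval, taken modulo $C([0,1])$, form a $c_0(\Gamma)$
space (see \cite{corson}). Counting maps defined on a small set and diagonalizing along
a singular value of $2^\kappa$ is a method known for graphs: Kojman \cite{kojman} used it
for graphs omitting large cliques or large complete bipartite subgraphs.
Other counting arguments were applied to isomorphism types of $C(K)$ spaces in
\cite{sailing} and \cite{kkm}. What we add is that a linear order allows these
ideas to be combined, which removes the almost disjoint family, the measures and
the intermediate models. No result of these papers is used in the proofs.

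In Section 3 we note that the argument is not tied to the particular cardinals above:

\begin{theorem}\label{second}
\begin{enumerate}[(a)]
\item If $\cf(\cc)\leq\mu<\cc$, then no Banach space of density $\mu$ is universal.
\item Assume GCH and let $\mu\geq\omega_2$ be a cardinal of uncountable cofinality. In some
cardinal-preserving forcing extension $\cc=\mu$ and no Banach space of density $\cc$ is universal.
\end{enumerate}
\end{theorem}

Scalars may be real or complex. By an embedding we mean a linear isomorphism onto a subspace.
For forcing we follow the notation of \cite{kunen}.

\section{A model without universal spaces of density $\cc$}

We obtain the model by adding $\omega_2$ Cohen reals to a model of CH in which
$2^{\omega_1}=\omega_{\omega_2}$. All we need to know about forcing is the following textbook
computation of the continuum function.

\begin{fact}[\cite{kunen}, Chapter VII, Sections 5 and 6]\label{forcing}
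Let $\lambda$ and $\mu$ be infinite cardinals.
\begin{enumerate}[(a)]
\item If GCH holds and $\cf(\lambda)>\omega_1$, then $Fn(\lambda\times\omega_1,2,\omega_1)$
preserves cardinals, adds no countable sequences of ordinals (so CH remains true) and
forces $2^{\omega_1}=\lambda$.
\item Over any model $V$, the forcing $Fn(\mu\times\omega,2)$ preserves cardinals and forces
$\mu\leq\cc\leq(\mu^\omega)^V$ and $2^{\omega_1}\leq(\mu^{\omega_1})^V$.
\end{enumerate}
\end{fact}

Let us say that a subset $D$ of a linear order $L$ is \emph{dense} if for all $a<b$ in $L$
there is $d\in D$ such that $a<d\leq b$.

\begin{lemma}\label{model}
The conjunction of the following statements is consistent with ZFC:
\begin{enumerate}[(i)]
\item $\cc=\omega_2$ and $2^{\omega_1}=\omega_{\omega_2}$.
\item Some linear order $L$ of cardinality $2^{\omega_1}$ has a dense subset $D$ of
cardinality $\omega_1$.
\end{enumerate}
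\end{lemma}

\begin{proof}
By Fact \ref{forcing} (a) we may start with a model $V$ of CH and
$2^{\omega_1}=\omega_{\omega_2}$. In $V$, let $L$ be $\{0,1\}^{\omega_1}$ ordered
lexicographically and let $D$ consist of the sequences which are eventually zero.
By CH we have $|D|=\omega_1$. If $a<b$ first differ at $\xi$, then $b|(\xi+1)$ followed by
zeros is an element $d\in D$ with $a<d\leq b$, so $D$ is dense.

Now force with $Fn(\omega_2\times\omega,2)$, keeping the same sets $L$ and $D$. Their
cardinalities do not change, and in particular $2^{\omega_1}\geq|L|=\omega_{\omega_2}$ in the extension.
Since $\omega_2^\omega=\omega_2$ and $\omega_2^{\omega_1}=\omega_{\omega_2}$ in $V$,
Fact \ref{forcing} (b) gives (i), and (ii) follows.
\end{proof}

The remainder of this section is a proof in ZFC that (i) and (ii) exclude a
universal space of density $\cc$.

\begin{definition}
Let $D$ be a dense subset of a linear order $L$. For $a\in L$ let $f_a\in\ell_\infty(D)$ be the
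characteristic function of $\{e\in D: e\leq a\}$. For $S\subseteq L$ let $X_S$ be the closed
linear span of $\{f_a:a\in D\cup S\}$ in $\ell_\infty(D)$. For $e\in D$ let
$\delta_e\in X_S^*$ be the evaluation at $e$.
\end{definition}

As $D$ is dense, $\Vert f_a-f_b\Vert=1$ whenever $a\neq b$. Hence $f_a$ determines $a$, and
the density of $X_S$ is $|D\cup S|$ if this cardinal is infinite.

\begin{lemma}\label{functional}
If $\phi\in X_S^*$ and $\phi(f_d)=0$ for all $d\in D$, then $\phi(f_a)=0$ for all but
countably many $a\in S$.
\end{lemma}

\begin{proof}
Given $a_0<a_1<\dots<a_n$ in $S$, pick $d_i\in D$ with $a_{i-1}<d_i\leq a_i$ for $1\leq i\leq n$.
The functions $f_{a_i}-f_{d_i}$ are the characteristic functions of the pairwise disjoint sets
$D\cap(d_i,a_i]$. So, for suitable scalars $\varepsilon_i$ of modulus one,
$$\sum_{i=1}^n|\phi(f_{a_i})|=\phi\Big(\sum_{i=1}^n\varepsilon_i(f_{a_i}-f_{d_i})\Big)
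\leq\Vert\phi\Vert.$$
Thus $\{a\in S:|\phi(f_a)|>1/m\}$ is finite for each positive integer $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i) and (ii) of Lemma \ref{model} and let $U$ be a Banach space of density $\cc$.
Then $|U|\leq\cc^\omega=\omega_2$. We will find $S\subseteq L$ of cardinality $\omega_2$
such that $X_S$, which then has density $\cc$, does not embed into $U$.

Let $\F$ be the set of all $u=(u_d)_{d\in D}\in U^D$ for which there is a family
$(\psi^u_e)_{e\in D}$ in $U^*$ satisfying
\begin{equation}\label{psi}
\psi^u_e(u_d)=f_d(e)\quad\text{for all }d,e\in D.
\end{equation}
For each $u\in\F$ fix one such family, once and for all, and put
$$R(u)=\{a\in L:\ \exists x\in U\ \ \forall e\in D\ \ \psi^u_e(x)=f_a(e)\}.$$
In this formula $x$ determines $f_a$ and hence $a$, so $|R(u)|\leq|U|\leq\omega_2$.

\vskip 6pt
\noindent{\bf Claim 1.} There is $S\subseteq L$ of cardinality $\omega_2$ such that
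$|S\cap R(u)|\leq\omega_1$ for every $u\in\F$.

\noindent{\it Proof of the claim.}
We have $|\F|\leq\omega_2^{\omega_1}=2^{\omega_1}=\omega_{\omega_2}$, so $\F$ is the union of an
increasing sequence $(\F_\alpha)_{\alpha<\omega_2}$ with $|\F_\alpha|\leq\omega_\alpha$.
The set $\bigcup_{u\in\F_\alpha}R(u)$ has at most $\omega_\alpha\cdot\omega_2<|L|$ elements.
Hence we can recursively choose distinct points
$$a_\alpha\in L\setminus\bigcup_{u\in\F_\alpha}R(u)\qquad(\alpha<\omega_2).$$
Let $S=\{a_\alpha:\alpha<\omega_2\}$. If $u\in\F_\alpha$, then
$S\cap R(u)\subseteq\{a_\beta:\beta<\alpha\}$, which proves the claim.

\vskip 6pt
\noindent{\bf Claim 2.} If $S\subseteq L$ and $T:X_S\rightarrow U$ is an embedding, then
$u=(T(f_d))_{d\in D}$ belongs to $\F$ and $|S\setminus R(u)|\leq\omega_1$.

\noindent{\it Proof of the claim.}
The functionals $\delta_e\circ T^{-1}$ are bounded on $T[X_S]$, and their Hahn-Banach extensions
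to $U$ show that $u\in\F$. The functionals $\psi^u_e$ fixed above may differ from these extensions.
However, by (\ref{psi}), the functional $\psi^u_e\circ T-\delta_e\in X_S^*$ vanishes at $f_d$ for all
$d\in D$. So, by Lemma \ref{functional}, for each $e\in D$ the set
$$C_e=\{a\in S:\psi^u_e(T(f_a))\neq f_a(e)\}$$
is countable. If $a\in S$ lies in no $C_e$, then $x=T(f_a)$ witnesses that $a\in R(u)$.
Thus $S\setminus R(u)\subseteq\bigcup_{e\in D}C_e$, which proves the claim.

\vskip 6pt
Take $S$ from Claim 1. If $X_S$ embedded into $U$, then for $u$ as in Claim 2 both
$S\cap R(u)$ and $S\setminus R(u)$ would have cardinality at most $\omega_1$, whereas $|S|=\omega_2$.
So $U$ is not universal.
\end{proof}

\section{Other densities and other values of $\cc$}

A small change lets us count with the density of $U$ instead of its cardinality.
This section is not needed for Theorem \ref{main}.

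\begin{theorem}\label{general}
Let $\kappa$ be an infinite cardinal such that some linear order $L$ of cardinality $2^\kappa$
has a dense subset $D$ of cardinality $\kappa$. If $\cf(2^\kappa)\leq\mu<2^\kappa$, then for
every Banach space $U$ of density $\mu$ there is a Banach space of density $\cf(2^\kappa)$ which
does not embed into $U$.
\end{theorem}

\begin{proof}
Put $\theta=\cf(2^\kappa)$. By K\"onig's theorem $\theta>\kappa$. Define $\F$, $\psi^u_e$ and $R(u)$
as in Section 2, with the additional requirement that $M_u=\sup_{e\in D}\Vert\psi^u_e\Vert$ be finite.
If $x$ and $y$ witness that two distinct points $a$ and $b$ belong to $R(u)$, then
$1=\Vert f_a-f_b\Vert\leq M_u\Vert x-y\Vert$. It follows that $|R(u)|\leq\mu$.

Since $|\F|\leq(\mu^\omega)^\kappa\leq 2^\kappa$, the set $\F$ is the union of an increasing sequence
$(\F_\alpha)_{\alpha<\theta}$ of sets of cardinality less than $2^\kappa$. Choosing distinct points
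$a_\alpha\in L\setminus\bigcup_{u\in\F_\alpha}R(u)$ for $\alpha<\theta$, we get a set $S$ of cardinality
$\theta$ with $|S\cap R(u)|<\theta$ for all $u\in\F$. The density of $X_S$ is $\theta$.

Suppose that $T:X_S\rightarrow U$ is an embedding and let $u=(T(f_d))_{d\in D}$.
Norm-preserving extensions of the functionals $\delta_e\circ T^{-1}$ have norms at most
$\Vert T^{-1}\Vert$, so $u\in\F$. As in Claim 2, the set $S\setminus R(u)$ is covered by $\kappa$
countable sets. Hence $|S|<\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For (a) apply Theorem \ref{general} with $\kappa=\omega$, $L=\R$ and $D=\Q$.

For (b) let $\lambda=\omega_{\mu+\omega_2}$, so that $\lambda>\mu$ and $\cf(\lambda)=\omega_2$.
By Fact \ref{forcing} (a) we can pass to an extension $V$ in which CH holds, $2^{\omega_1}=\lambda$ and
still $\mu^\omega=\mu$. Note that $\mu^{\omega_1}=\lambda$ in $V$. Define $L$ and $D$ in $V$ as in
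Lemma \ref{model} and force with $Fn(\mu\times\omega,2)$. By Fact \ref{forcing} (b) we obtain
$\cc=\mu$ and $2^{\omega_1}=\lambda=|L|$, while $|D|=\omega_1$.
Now Theorem \ref{general} applies with $\kappa=\omega_1$.
\end{proof}

Our model has the same value $\cc=\omega_2$ as the model of \cite{bk}, but the counting needs
$2^{\omega_1}$ to be singular, which it is not there. Also, our argument does not give the stronger
theorem of \cite{bkug} on spaces with a uniformly G\^ateaux differentiable norm.
We do not know whether statement (i) of Lemma \ref{model} alone, without the linear order in (ii),
rules out a universal Banach space of density $\cc$.

\end{document}
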